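\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\newtheorem{claim}{Claim}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}

\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\dis}{dis}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathcal{B}}

\title{A Singly Exponential Junta Theorem for Polynomials over $\Z_m$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nisan and Szegedy proved that a Boolean function of real degree $d$ has at most $d2^{d-1}$ relevant variables. Over $\Z_{p^k}$ no such bound exists once $d\ge k(p-1)$. Sun, Sun, Wang, Wu, Xia and Zheng obtained a tower-type bound for all smaller $d$, and asked whether a singly exponential one holds.

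We show that it does: a Boolean function of degree $d<k(p-1)$ over $\Z_{p^k}$ has at most $\exp(\poly(d))$ relevant variables, where the polynomial does not depend on $p$ or $k$. We also show that, over any field, a polynomial of degree $d$ taking $q$ values on a grid has at most $\exp(q\cdot\poly(d))$ relevant variables there, unless these values include a non-constant polynomial sequence of degree at most $d$. The proofs replace Ramsey theory and polynomial regularity by an entropy argument that counts all low-degree functions with a given range.
\end{abstract}

\section{Introduction}

Every $f:\{0,1\}^n\to\{0,1\}$ agrees with exactly one multilinear polynomial over $\mathbb R$, and with exactly one over $\Z_m$. We write $\deg(f)$ and $\deg_m(f)$ for their degrees. The second measure describes what can be computed by counting modulo $m$, and its variants underlie the study of circuits with modular gates~\cite{Raz,Smo,BBR}.

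This paper asks how small $\deg_m(f)$ can be when $f$ is \emph{non-degenerate}, that is, when all $n$ variables are relevant. Over the reals, Nisan and Szegedy~\cite{NS} proved that $n\le d2^{d-1}$ for $d=\deg(f)$. For two distinct primes $p$ and $p'$, Gopalan, Lovett and Shpilka~\cite{GLS} proved that
\begin{equation}\label{eq:gls}
n\le \lceil\log_2p\rceil\cdot\deg_p(f)\cdot p^{2\deg_p(f)}\cdot\deg_{p'}(f).
\end{equation}
Hence $n$ is at most exponential in $\deg_m(f)$ for every fixed $m$ that is not a prime power.

Prime powers behave differently. The function that tests whether $p$ divides the Hamming weight has degree at most $k(p-1)$ over $\Z_{p^k}$, for every $n$~\cite{Wil}. Sun et al.~\cite{SSWWXZ} showed that this is the exact threshold: $\deg_{p^k}(f)\ge k(p-1)$ for every non-degenerate $f$ with enough variables. They first treat symmetric functions, and then find a symmetric restriction by the hypergraph Ramsey theorem, in the manner of Alon and Beigel~\cite{AB}. The second step needs $n$ to be a tower of height $\poly(p,k)$. They record the following question, which they attribute to a reviewer.

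\begin{question}[\cite{SSWWXZ}]\label{q:main}
Does $\deg_{p^k}(f)\ge k(p-1)$ hold for all non-degenerate $f$ as soon as $n\ge\exp(\poly(p,k))$?
\end{question}

The same difficulty appears in additive combinatorics. Let $d<p$ and $\Gamma\subseteq\F_p$. Karam~\cite{Kar} proved that a polynomial $P$ of degree $d$ has boundedly many relevant variables on $\Gamma^n$, unless $P(\Gamma^n)$ contains the image of a non-constant univariate polynomial of degree at most $d$. His bound depends on $p$ and $d$, and comes from an iterated regularization. For his companion results on the rank of polynomials on the full space $\F_p^n$, Moshkovitz and Woodruff~\cite{MW} obtained bounds doubly exponential in $d$.

\paragraph{Our Results.} We answer Question~\ref{q:main} affirmatively. Below, $C$ and $c$ are positive absolute constants.

\begin{theorem}\label{thm:main}
Let $p$ be a prime, $k$ a positive integer, and $f:\{0,1\}^n\to\{0,1\}$ a non-degenerate function with $d:=\deg_{p^k}(f)<k(p-1)$. Then
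\[n\le\exp(Cd^C).\]
In particular, every non-degenerate function on more than $\exp(C(pk)^C)$ variables has degree at least $k(p-1)$ over $\Z_{p^k}$.
\end{theorem}

A decision tree of depth $d$ can depend on $2^d-1$ variables, so a single exponential is necessary. Together with \eqref{eq:gls}, the theorem determines the least degree of a non-degenerate function up to a polynomial, uniformly in the modulus.

\begin{corollary}\label{cor:all}
Put $\mu(m):=k(p-1)$ if $m=p^k$, and $\mu(m):=\infty$ if $m$ is not a prime power. For all $m,n\ge2$,
\[\min\{\mu(m),\,c(\log n)^c\}\ \le\ \min_f\deg_m(f)\ \le\ \min\{\mu(m),\,\lceil\log_2(n+1)\rceil\},\]
where $f$ ranges over the non-degenerate Boolean functions of $n$ variables.
\end{corollary}

The same proof gives a singly exponential form of Karam's theorem, with no dependence on the field or the alphabet.

\begin{theorem}\label{thm:range}
Let $\Gamma$ be a finite subset of a field $\F$, and let $P\in\F[x_1,\dots,x_n]$ have degree at most $d$ and take $q$ values on $\Gamma^n$. If $P$ has more than $\exp(Cqd^C)$ relevant variables on $\Gamma^n$, then $P(\Gamma^n)$ contains every term of a non-constant sequence
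\[g(t)=\sum_{j=0}^d\alpha_j\binom tj,\qquad t=0,1,2,\dots,\quad \alpha_j\in\F.\]
\end{theorem}

For $\F=\F_p$ and $d<p$, the terms of such a sequence form the image of a non-constant polynomial of degree at most $d$, as in~\cite{Kar}.

Our argument does not decompose the given function. It bounds the \emph{number} of functions of degree $d$ with the given range, in three steps.
\begin{enumerate}
\item[(i)] If the coefficients above many disjoint $\ell$-sets can be resampled independently, then the resampling choices are the variables of a new function, with the same range and degree at most $d/\ell$. Induction on the degree excludes this.
\item[(ii)] Undetermined coefficients of order at least $\ell$ are therefore sparse, so identifying variables loses little of their entropy. Applying this for $\ell=d,\dots,2$ leaves at most $\exp(M^{1.4})$ functions of $M$ variables, for a singly exponential $M$.
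\item[(iii)] With so few functions available, a function with $M^3$ relevant variables becomes symmetric and non-constant after a suitable substitution.
\end{enumerate}
Step (i) adapts the pinning argument of Montanari~\cite{Mon} and of Raghavendra and Tan~\cite{RT}. The conditioning on test variables in (ii) follows the spirit of Aldous's theorem on exchangeable arrays~\cite{Ald} and of Tao's entropy proof of the regularity lemma~\cite{Tao}. We take the symmetric case from~\cite{SSWWXZ}.

\paragraph{Organization.} Section~\ref{sec:pre} collects notation and elementary facts. Section~\ref{sec:main} derives all the results from a counting lemma, and carries out step (iii). Section~\ref{sec:count} proves the counting lemma through steps (i) and (ii). Section~\ref{sec:con} lists what remains open.

\section{Preliminaries}\label{sec:pre}

We write $[n]=\{1,\dots,n\}$, identify a point of $\{0,1\}^V$ with a subset of $V$, and use $\oplus$ for symmetric difference. Constants hidden in $O(\cdot)$ are absolute.

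\subsection{Low-Degree Functions on the Cube}

Let $R$ be a commutative ring. A function $f:\{0,1\}^V\to R$ has a unique expansion $\sum_{I\subseteq V}c_I\prod_{i\in I}x_i$, which defines its degree. We use the following notions.
\begin{itemize}
\item For $U\subseteq V$, $f_U$ is the restriction that sets all variables outside $U$ to $0$. Knowing it is the same as knowing $c_I$ for all $I\subseteq U$.
\item For $S\subseteq V$, $f_{\neg S}$ is the list of values of $f$ at the points that do not contain $S$. Knowing it is the same as knowing $c_I$ for all $I\not\supseteq S$.
\item A \emph{minor} of $f$ is obtained by replacing each variable by a constant, a variable or a negated variable. This enlarges neither the degree nor the range.
\end{itemize}

\begin{fact}\label{fac:sz}
A nonzero function of degree at most $d$ is nonzero on at least a $2^{-d}$ fraction of the cube.
\end{fact}

Indeed, a monomial of maximum degree survives every assignment to the other variables.

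\begin{definition}
A set $E\subseteq R$ of finite size $q\ge2$ is \emph{admissible} if $\prod_{a\in E}(x-a)\ne0$ for every $x\in R\setminus E$. It is \emph{$d$-rigid} if every sequence $g(t)=\sum_{j\le d}\alpha_j\binom tj$, with $\alpha_j\in R$ and $g(t)\in E$ for all integers $t\ge0$, is constant.
\end{definition}

In a field, every finite set of at least two elements is admissible. The set $\{0,1\}\subseteq\Z_{p^k}$ is admissible too, because one of $x$ and $x-1$ is always a unit.

\begin{fact}\label{fac:adm}
Let $E$ be admissible of size $q$.
\begin{enumerate}
\item[(i)] If a function of degree at most $d$ takes values outside $E$ on less than a $2^{-qd}$ fraction of the cube, then all its values lie in $E$.
\item[(ii)] If $E$ is $d$-rigid, then every symmetric $f:\{0,1\}^{qd}\to E$ of degree at most $d$ is constant.
\end{enumerate}
\end{fact}

\begin{proof}
For (i), apply Fact~\ref{fac:sz} to $\prod_{a\in E}(f-a)$. For (ii), write $f(x)=g(|x|)$ with $g(t)=\sum_{j\le d}\alpha_j\binom tj$. On a cube of any dimension, $\prod_{a\in E}(g(|x|)-a)$ has degree at most $qd$ and vanishes at all points of weight at most $qd$. Hence it is zero, and $g(t)\in E$ for all $t$.
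\end{proof}

\begin{theorem}[{\cite[Theorem 1]{SSWWXZ}}]\label{thm:sym}
If $n$ is large enough in terms of $p$ and $k$, every non-constant symmetric Boolean function of $n$ variables has degree at least $k(p-1)$ over $\Z_{p^k}$.
\end{theorem}

Applied to $g(|x|)$, this says that $\{0,1\}\subseteq\Z_{p^k}$ is $d$-rigid for all $d<k(p-1)$.

\subsection{Entropy}

All random variables take finitely many values, and entropy is measured with natural logarithms. Let $\iota(V\mid Z)$ be the random variable equal to $-\ln\Pr[V=v\mid Z=z]$ when $(V,Z)=(v,z)$. Thus $H(V\mid Z)=\Ex\,\iota(V\mid Z)$. Put
\[\dis(V\mid Z):=\Ex\big[1-e^{-\iota(V\mid Z)}\big].\]
This is the probability that two copies of $V$, drawn independently given $Z$, disagree. By convexity it does not increase under further conditioning. It bounds the probability that $V$ differs from its most likely value given $Z$. Since $1-e^{-1/4}>1/5$, we also have
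\begin{equation}\label{eq:dis}
\tfrac15\Pr\big[\iota(V\mid Z)\ge\tfrac14\big]\le\dis(V\mid Z)\le H(V\mid Z).
\end{equation}

\begin{fact}\label{fac:info}
Let $Z$ be a function of $Z'$, and put $A=\iota(V\mid Z)$ and $B=\iota(V\mid Z')$.
\begin{enumerate}
\item[(i)] $\Pr[B\ge A+u]\le e^{-u}$ for all $u\ge0$.
\item[(ii)] $\Pr[A\ge\theta,\ B<\theta/2]\le20\big(H(V\mid Z)-H(V\mid Z')\big)/\theta$ for all $\theta\ge1/2$.
\item[(iii)] $H(V\mid Z)\le3\,\Ex[A\cdot\mathbf 1_{A\ge1/2}]$.
\item[(iv)] If $V$ takes at most $e^h$ values, then $\Pr[A\ge\theta]\le e^{h-\theta}$.
\end{enumerate}
\end{fact}

\begin{proof}
Summing over the values of $V$ given $Z'$ shows that $\Ex\,e^{B-A}\le1$, which gives (i). It also gives $\Ex\,\phi(A-B)\le\Ex(A-B)$ for the nonnegative convex function $\phi(u)=u-1+e^{-u}$. As $\phi(u)\ge u/10$ for $u\ge1/4$, Markov's inequality gives (ii). Given $Z$, at most one value of $V$ has probability $\rho>e^{-1/2}$. It contributes $\rho\ln(1/\rho)\le1-\rho$ to the entropy, while the other values contribute at least $(1-\rho)/2$. This gives (iii). Part (iv) is a union bound.
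\end{proof}

The next fact is a form of Shearer's lemma~\cite{CGFS}.

\begin{fact}\label{fac:shearer}
Let $X=(X_I)_{I\subseteq P}$ be a family of random variables in which $X_I$ is constant whenever $|I|>\Delta$, where $\Delta\le|P|$.
\begin{enumerate}
\item[(i)] The average of $H\big(X\mid(X_I)_{I\not\supseteq S}\big)$ over the $j$-subsets $S\subseteq P$ is at most $(\Delta/|P|)^jH(X)$.
\item[(ii)] If $|P|\ge6\Delta$ is even, the average of $H\big((X_I)_{I\subseteq U}\big)$ over the subsets $U$ of size $|P|/2$ is at least $3^{-\Delta}H(X)$.
\end{enumerate}
\end{fact}

\begin{proof}
Order the sets $I$, and let $h_I$ be the entropy of $X_I$ given its predecessors. Then $\sum_Ih_I=H(X)$. The entropy in (i) is at most $\sum_{I\supseteq S}h_I$, and the one in (ii) is at least $\sum_{I\subseteq U}h_I$. If $|I|\le\Delta$, then $\Pr[S\subseteq I]\le(\Delta/|P|)^j$ and $\Pr[I\subseteq U]\ge3^{-\Delta}$.
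\end{proof}

In particular, let $F$ be a random function of degree at most $d$ whose law is invariant under permutations of a set $P$ of at least $d$ of its variables. Grouping its coefficients $c_I$ according to $I\cap P$ gives
\begin{equation}\label{eq:shearer}
H(F\mid F_{\neg S})\le(d/|P|)^{|S|}\,H(F)\qquad\text{for all }S\subseteq P.
\end{equation}

\section{Lower Bound of $\deg_{p^k}(f)$}\label{sec:main}

Fix an admissible set $E\subseteq R$ of size $q$. Let $N(d)$ be the least integer, or $\infty$, such that every $E$-valued function of degree at most $d$ has fewer than $N(d)$ relevant variables. Thus $N(0)=1$. All our results come from the following statement.

\begin{theorem}\label{thm:rigid}
There are absolute constants $A,B$ such that $N(d)\le\exp(Aqd^B)$ whenever $E$ is $d$-rigid.
\end{theorem}

\subsection{Rigid Ranges -- Proofs of the Main Theorems}

Fix $d\ge1$. Let $\B(V)$ be the set of functions $\{0,1\}^V\to E$ of degree at most $d$, and put
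\[h(L):=\ln|\B([L])|.\]
The function $h$ is nondecreasing. A member of $\B([L])$ is determined by its values at the points of weight at most $d$, so $\ln2\le h(L)\le(L+1)^d\ln q$.

We need two lemmas. The first says that the growth exponent of $h$ can be improved. The second says what a small exponent implies.

\begin{lemma}[Counting]\label{lem:count}
There is an absolute integer constant $C_1\ge30$ with the following property. Let $2\le\ell\le d$ and
\[\Lambda_\ell:=\big(2^{qd^2}N(\lfloor d/\ell\rfloor)\big)^{C_1}.\]
If $L\ge\Lambda_\ell$ and $h(L)\le L^{1.4\ell}$, then some integer $L'$ with $2L\le L'\le L^{1+1/d}$ satisfies
\[h(L')\le(L'/L)^{\ell-3/4}\,h(L).\]
\end{lemma}

\begin{lemma}[Symmetric minors]\label{lem:minor}
Suppose $M\ge2^{30qd}$ and $h(M)\le M^{1.4}$. Then every $E$-valued function of degree at most $d$ with at least $M^3$ relevant variables has a non-constant symmetric minor on $qd$ variables.
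\end{lemma}

We deduce the theorems before proving the lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Put $A=6C_1$, and choose $B\ge22$ with $2^{B-20}\ge6C_1$. We use induction on $d$, noting that a $d$-rigid set is $d'$-rigid for all $d'<d$. By Lemma~\ref{lem:minor} and Fact~\ref{fac:adm}(ii), we have $N(d)\le M^3$ for every $M\ge2^{30qd}$ with $h(M)\le M^{1.4}$. When $d=1$ we can take $M=2^{30q}$, and the bound follows.

Let $d\ge2$. Then $\Lambda_2,\dots,\Lambda_d$ are finite by induction. Put $\Lambda_1:=\Lambda_2$. For $\ell=d,\dots,1$ we construct an integer $L_\ell\ge\Lambda_\ell$ with $h(L_\ell)\le L_\ell^{1.4\ell}$. The trivial bound on $h$ allows $L_d=\Lambda_d$.

Given $L_\ell$ with $\ell\ge2$, apply Lemma~\ref{lem:count} repeatedly. Each integer $L$ reached satisfies
\[h(L)\le L^{\ell-3/4}\,L_\ell^{0.4\ell+3/4}\le L^{1.4\ell},\]
so the lemma remains applicable. Let $L_{\ell-1}$ be the first one that is at least $\max\{L_\ell^{1+19/\ell},\Lambda_{\ell-1}\}$. For $\ell\ge2$ we have $0.4\ell+0.75\le(1+19/\ell)(0.4\ell-0.65)$, and hence $h(L_{\ell-1})\le L_{\ell-1}^{1.4(\ell-1)}$. Each application multiplies $\ln L$ by at most $1+1/\ell$, so
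\[\ln L_{\ell-1}\le(1+1/\ell)^{20}\max\{\ln L_\ell,\ \ln\Lambda_{\ell-1}\}.\]
Since $\prod_{i=2}^{\ell+1}(1+1/i)\le\ell$ for $\ell\ge2$, we get $\ln L_1\le\max_{2\le\ell\le d}\ell^{20}\ln\Lambda_\ell$. Taking $M=L_1$ now gives
\[\ln N(d)\le3C_1\max_{2\le\ell\le d}\ell^{20}\big(qd^2+Aq(d/\ell)^B\big)\le3C_1qd^{22}+3C_12^{20-B}Aqd^B\le Aqd^B.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:rigid} to $E=\{0,1\}\subseteq\Z_{p^k}$, which is $d$-rigid by Theorem~\ref{thm:sym}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
The upper bounds are given by the test for $p\mid|x|$ and by a balanced decision tree with a different variable at each internal node. For prime powers the lower bound is Theorem~\ref{thm:main}. Otherwise, let $p\ne p'$ be primes dividing $m$, and put $d=\deg_m(f)$. Then $\deg_p(f),\deg_{p'}(f)\le d$. If $d<p-1$, Theorem~\ref{thm:main} applies over $\Z_p$. If $p\le d+1$, then \eqref{eq:gls} gives $n\le d^3(d+1)^{2d}$.
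\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
We use the Alon--F\"uredi bound~\cite{AF} in the following form: a polynomial of degree at most $d$ that is nonzero somewhere on a finite grid is nonzero on at least a $2^{-d}$ fraction of it. Choose $a,b\in\Gamma^n$ uniformly and independently, and define $f$ on $\{0,1\}^n$ by substituting $a_i+z_i(b_i-a_i)$ for $x_i$ in $P$. If $x_i$ is relevant for $P$ on $\Gamma^n$, the bound gives $\Pr[f(\{i\})\ne f(\emptyset)]\ge2^{-d}$. So some choice of $a,b$ keeps a $2^{-d}$ fraction of the relevant variables. For large $C$, Theorem~\ref{thm:rigid} shows that $E=P(\Gamma^n)$ is not $d$-rigid.
\end{proof}

\subsection{Symmetric Minors -- Proof of Lemma~\ref{lem:minor}}

Discard the irrelevant variables, so that $f\in\B([n])$ depends on all its $n\ge M^3$ variables. Put $r=qd$. We look for one sensitive variable whose effect can be cancelled by each of $r$ disjoint blocks.

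Choose uniformly a point $x\in\{0,1\}^n$, an index $i$, and disjoint sets $W_1,\dots,W_r\subseteq[n]\setminus\{i\}$ of size $M^2-1$.

\begin{claim}\label{clm:cancel}
For each $a\in[r]$, except with probability $2^{d+2}M^{-0.3}$, there is $B_a\subseteq W_a$ such that
\begin{equation}\label{eq:cancel}
f(x\oplus\{i\}\oplus B_a\oplus y)=f(x\oplus y)\qquad\text{for all }y\subseteq\textstyle\bigcup_{b\ne a}W_b.
\end{equation}
\end{claim}

\begin{proof}[Proof of Lemma~\ref{lem:minor}]
By Fact~\ref{fac:sz}, $f(x\oplus\{i\})\ne f(x)$ with probability at least $2^{-d}$. This exceeds $r2^{d+2}M^{-0.3}$, so for some outcome this inequality holds and all of $B_1,\dots,B_r$ exist. Consider the minor
\[g(z):=f\Big(x\oplus\{i\}\oplus\bigcup_{a\in z}B_a\Big),\qquad z\subseteq[r].\]
By \eqref{eq:cancel}, $g(z\cup\{a\})=g(z\cup\{b\})$ whenever $a,b\notin z$. Hence $g$ is symmetric. Also $g(\{1\})=f(x)\ne g(\emptyset)$.
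\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:cancel}]
We use an auxiliary experiment. Choose uniformly a point $x_0$, disjoint sets $V_1,\dots,V_M\subseteq[n]$ of size $M^2$, subsets $u_a\subseteq V_a$, and an index $i\in V_1$. Put $F(z)=f(x_0\oplus\bigcup_{a\in z}u_a)$. This is a random member of $\B([M])$ whose law is invariant under permutations.

Let $J=\{2,\dots,r\}$, $Y=\{r+1,\dots,M\}$ and $u_J=\bigcup_{b\in J}u_b$. A coefficient $c_I$ of $F$ that belongs to neither $F_{Y\cup\{1\}}$ nor $F_{Y\cup J}$ has $1\in I$ and $I\cap J\ne\emptyset$. Reveal these coefficients in increasing order of $b=\max(I\cap J)$, and apply \eqref{eq:shearer} to $F_{Y\cup[b]}$ with $S=\{1,b\}$. This gives
\[H\big(F\mid F_{Y\cup\{1\}},F_{Y\cup J}\big)\le r(2d/M)^2M^{1.4}\le M^{-0.3}.\]
So there is a function $\Psi$ such that, except with probability $M^{-0.3}$,
\begin{equation}\label{eq:predict}
f(x_0\oplus u_1\oplus u_J)=\Psi\big(F_{Y\cup\{1\}},F_{Y\cup J}\big).
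\end{equation}

Fix $x_0$, the sets $V_a$, and the subsets $u_a$ with $a\in Y$. Then $F_{Y\cup\{1\}}$ is a function $\tau(u_1)$ of entropy at most $M^{1.4}$. Let $\gamma_i$ be the total variation distance between its laws given $i\in u_1$ and given $i\notin u_1$. By Pinsker's inequality, the mutual information between $\tau(u_1)$ and the $i$-th bit of $u_1$ is at least $\gamma_i^2/2$. The bits are independent, so $\sum_{i\in V_1}\gamma_i^2\le2M^{1.4}$, and the average of $\gamma_i$ is at most $2M^{-0.3}$.

Using an optimal coupling of the two laws, draw a second uniform subset $u_1'\subseteq V_1$ that differs from $u_1$ at $i$ and has $\tau(u_1')=\tau(u_1)$ except with probability $\gamma_i$. Do this independently of $u_J$. Applying \eqref{eq:predict} to both $u_1$ and $u_1'$, we find that
\[f(x_0\oplus u_1\oplus u_J)=f(x_0\oplus u_1'\oplus u_J)\]
except with overall probability $4M^{-0.3}$. Both sides have degree at most $d$ in the uniform subset $u_J$ of $V_2\cup\dots\cup V_r$. By Fact~\ref{fac:sz}, they agree for all $u_J$ except with probability $2^{d+2}M^{-0.3}$.

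Finally put $x=x_0\oplus u_1$, $W_1=V_1\setminus\{i\}$ and $B_1=(u_1\oplus u_1')\setminus\{i\}$, and for $b\in J$ obtain $W_b$ by deleting a random element of $V_b$. Then $(x,i,W_1,\dots,W_r)$ has the distribution in the claim. This proves the case $a=1$, and the others follow by symmetry.
\end{proof}

\section{Counting Low-Degree Functions}\label{sec:count}

We keep the notation $E,q,d,\B,h$ of the previous section. Rigidity is not used here.

\subsection{Reducing the Degree by Resampling}

The following lemma says that, in a random function of moderate entropy, the coefficients above an $\ell$-set are usually determined by the others.

\begin{lemma}\label{lem:resample}
Let $2\le\ell\le d$, $0<\delta<1$ and $u:=2^{qd}N(\lfloor d/\ell\rfloor)/\delta$. Let $K,W$ be disjoint sets with $M:=|W|\ge u^{100}$. Suppose $F$ is a random member of $\B(K\cup W)$, its law is invariant under permutations of $W$, and $H(F)\le M^{1.8\ell}$. Then every $\ell$-subset $T\subseteq W$ satisfies
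\[\dis(F_{K\cup T}\mid F_{\neg T})\le\delta.\]
\end{lemma}

\begin{proof}
Suppose the conclusion fails for one $T$, and hence for all. We build an $E$-valued function of degree at most $d/\ell$ with too many relevant variables. Put
\[t:=\big\lceil2^{d+1}N(\lfloor d/\ell\rfloor)/\delta\big\rceil,\qquad\rho:=\lceil M^{0.95\ell}\rceil,\qquad\eta:=(t2^d/\rho)^2H(F).\]
We have $u\ge16$ and $t,\ell,2^d\le u$. It follows that $\eta\le u^4M^{-0.1\ell}\le u^{-16}$ and $2\rho+t\le(M/\ell)^\ell\le\binom M\ell$.

\paragraph{Pinning.} Independently of $F$, choose a uniformly random sequence $T_1,\dots,T_{2\rho+t}$ of distinct $\ell$-subsets of $W$. Entropies below are computed with this sequence fixed. For $I\subseteq[2\rho+t]$, let $X_I$ be the list of coefficients $c_S$ of $F$ with $\{a:T_a\subseteq S\}=I$. It is constant when $|I|>2^d$. For $r\ge\rho$ and $r+j\le2\rho+t$, let $g_j(r)$ be the average over the sequence of
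\[H\Big((X_I)_{I\subseteq[r+j]}\ \Big|\ (X_I)_{I\subseteq[r+j],\ I\not\supseteq\{r+1,\dots,r+j\}}\Big).\]
The sequence is exchangeable, so Fact~\ref{fac:shearer}(i) gives $0\le g_j(r)\le(2^d/\rho)^jH(F)$.

Choose $r$ uniformly from $\{\rho,\dots,2\rho-1\}$, and call the indices in $A:=\{r+1,\dots,r+t\}$ \emph{active}. For $J\subseteq A$ put $\tau_J:=(X_I)_{I\setminus[r]=J}$. Write $Z:=\tau_\emptyset$ and $\tau_a:=\tau_{\{a\}}$. For fixed $r$ and a fixed sequence, define
\[\Delta_1:=\sum_{J\subseteq A,\ |J|\ge2}H\big(\tau_J\mid(\tau_{J'})_{J'\subsetneq J}\big),\qquad
\Delta_2:=\sum_{a\in A}H(\tau_a\mid Z)-H\big((\tau_a)_{a\in A}\mid Z\big).\]
Averaging over both choices gives $\Ex\Delta_1\le\sum_{j\ge2}\binom tj(2^d/\rho)^jH(F)\le\eta$.

By the chain rule, $H((\tau_a)_{a\in A}\mid Z)\ge H((\tau_J)_{J\subseteq A}\mid Z)-\Delta_1$. The last entropy has average $\sum_{i=0}^{t-1}g_1(r+i)$ over the sequence. The average over $r$ telescopes, and so
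\[\Ex\Delta_2\le\eta+\sum_{i=0}^{t-1}\Ex_r\big[g_1(r)-g_1(r+i)\big]\le\eta+\frac{t^2}{\rho}\cdot\frac{2^dH(F)}{\rho}\le2\eta.\]

\paragraph{Resampling.} For $|J|\ge2$, predict $\tau_J$ by its most likely value given $(\tau_{J'})_{J'\subsetneq J}$, and by the zero list if the condition has probability zero. Substituting the predictions recursively gives a function $\hat\tau_J$ of $Z$ and $(\tau_a)_{a\in J}$ alone.

Call a value of $(Z,(\tau_a)_{a\in A})$ \emph{genuine} if it comes from a function in the support of $F$ for which all these predictions are correct. Under the law of $F$, the value is genuine except with probability $\Delta_1$. Now draw $Z$, and then draw the $\tau_a$ independently from their laws given $Z$. The relative entropy of the true law with respect to this one is $\Delta_2$. By Pinsker's inequality, the new value is genuine except with probability $\Delta_1+\sqrt{\Delta_2/2}$. On average this is at most $\eta+\sqrt\eta\le2u^{-8}$.

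Draw $Z$ and, independently given $Z$, two copies $\tau_a^0,\tau_a^1$ of each $\tau_a$. Consider three events.
\begin{enumerate}
\item[(a)] The active sets $T_a$ are pairwise disjoint, and their union $U$ contains no $T_b$ with $b>r+t$. This fails with probability at most $t^2\ell^2/M+\rho(t\ell/M)^\ell\le3u^{-6}$.
\item[(b)] The value $(Z,(\tau_a^{\varepsilon_a})_{a\in A})$ fails to be genuine for less than a $2^{-qd}$ fraction of $\varepsilon\in\{0,1\}^A$. By Markov's inequality, this fails with probability at most $2u^{-7}$.
\item[(c)] For at least $\delta t/2$ active indices $a$, the lists $\tau_a^0$ and $\tau_a^1$ differ in a coefficient $c_S$ with $S\subseteq K\cup T_a$.
\end{enumerate}
Every coefficient of $F_{K\cup T_a}$ lies in $Z$ or in $\tau_a$, and $Z$ is a function of $F_{\neg T_a}$. So a given index $a$ has the property in (c) with probability $\dis(F_{K\cup T_a}\mid Z)>\delta$. Hence (c) has probability at least $\delta/2\ge1/(2u)$. We can therefore fix an outcome in which all three events occur.

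\paragraph{The new function.} By (a), each coefficient $c_S$ with $S\subseteq K\cup U$ belongs to $\tau_{J(S)}$, where $J(S):=\{a\in A:T_a\subseteq S\}$. Moreover $|J(S)|\le|S|/\ell$. For $\varepsilon\in\{0,1\}^A$, read a value $c_S(\varepsilon)$ from $Z$, the lists $\tau_a^{\varepsilon_a}$ and the resulting predictions. It depends only on the bits $\varepsilon_a$ with $a\in J(S)$. Put
\[G(z,\varepsilon):=\sum_{S\subseteq K\cup U,\ |S|\le d}c_S(\varepsilon)\prod_{i\in S}z_i .\]
For each fixed $z$, this has degree at most $\lfloor d/\ell\rfloor$ in $\varepsilon$. When $\varepsilon$ gives a genuine value, $G(\cdot,\varepsilon)$ is a restriction of a member of $\B(K\cup W)$, and so $G(z,\varepsilon)\in E$. By (b) and Fact~\ref{fac:adm}(i), all values of $G$ lie in $E$.

For each index $a$ counted in (c), $G(z,\{a\})-G(z,\emptyset)$ is a nonzero function of $z$ of degree at most $d$. By Fact~\ref{fac:sz}, some $z$ makes at least $2^{-d}\delta t/2\ge N(\lfloor d/\ell\rfloor)$ of these differences nonzero. Then $G(z,\cdot)$ contradicts the definition of $N$.
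\end{proof}

\subsection{Merging Variables -- Proof of Lemma~\ref{lem:count}}

Let $\ell$ and $L$ be as in Lemma~\ref{lem:count}, and put
\[s:=\lfloor L/4\rfloor,\qquad w:=\lceil L^{0.9}\rceil,\qquad\lambda:=\lfloor L^{1/(1000d)}\rfloor,\qquad\beta_j:=(d/s)^jh(L).\]
If $C_1$ is large enough, then $L\ge\Lambda_\ell$ implies $\lambda\ge16$, $w+d\le s$, and
\begin{equation}\label{eq:param}
\frac{d(d+1)w}{s}\le\lambda^{-d},\qquad w-\lambda d\ge L^{0.8}\ge\big(20\lambda^d2^{qd}N(\lfloor d/\ell\rfloor)\big)^{100}.
\end{equation}

To \emph{merge} a block of variables, choose a uniformly random subset of it, replace the variables in the subset by one new variable, and set the rest of the block to $0$. Start with a uniformly random member of $\B([2\lambda s])$. Keep its first $\lambda s$ variables, which we call \emph{plain}. Split the others into $s$ blocks of size $\lambda$, and merge each block independently. Call the resulting random function $F$.

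The law of $F$ is invariant under permuting and negating plain variables. Any restriction of $F$ to at most $L$ variables takes at most $e^{h(L)}$ values. By Fact~\ref{fac:shearer}(ii),
\begin{equation}\label{eq:half}
h(\lambda s)\le h(2\lambda s)\le3^dH(F).
\end{equation}

\paragraph{A stable test set.} Let $Y$ consist of the $s$ merged variables and $y\ge s$ plain ones. For a set $S$ of $j$ further plain variables, write
\[V_S:=F_{Y\cup S},\qquad Z_S^0:=(V_S)_{\neg S},\qquad a_j(y):=H(V_S\mid Z_S^0).\]
By \eqref{eq:shearer}, $a_j(y)\le\beta_j$ whenever $y+j\le3s$.

Now suppose $y<2s$ and $1\le j\le d$. Let $\Omega$ consist of $Y\cup S$ and $w$ more plain variables, and put
\[X:=F_\Omega,\qquad Z_S:=X_{\neg S}.\]
Given $V_S$ and $Z_S$, the unknown coefficients of $X$ are indexed by sets containing $S$ and at least one of the $w$ additional variables. Reveal them according to the last additional variable they contain. This gives
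\begin{equation}\label{eq:create}
H(X\mid V_S,Z_S)\le\sum_{i=0}^{w-1}a_{j+1}(y+i)\le\frac{wd}{s}\,\beta_j\le\lambda^{-d}\beta_j .
\end{equation}
Since $H(X\mid Z_S)=a_j(y+w)$, it follows that
\[0\le H(V_S\mid Z_S^0)-H(V_S\mid Z_S)\le a_j(y)-a_j(y+w)+\frac{wd}{s}\,\beta_j .\]
The average of the right side over $s\le y<2s$ is at most $(d+1)w\beta_j/s$. Divide by $\beta_j$, sum over $j$, and use \eqref{eq:param}. We obtain a single $y$, fixed from now on, for which
\begin{equation}\label{eq:stable}
H(V_S\mid Z_S^0)-H(V_S\mid Z_S)\le\lambda^{-d}\beta_j\qquad\text{for all }1\le j\le d.
\end{equation}

For this test set, the bound $a_j(y)\le\beta_j$ improves at every level $j\ge\ell$.

\begin{claim}\label{clm:gain}
For $\ell\le j\le d$ we have $a_j(y)\le O(4^dd\ln L)\cdot\lambda^{\ell-1-j}\beta_j$.
\end{claim}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
The bound of Claim~\ref{clm:gain} holds for $j<\ell$ as well, since $a_j(y)\le\beta_j$. Group the coefficients $c_I$ of $F$ according to $S=I\setminus Y$, and reveal the groups in increasing order of $|S|$. Then
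\[H(F)\le\sum_{j=0}^d\binom{\lambda s}{j}a_j(y)\le O(4^dd\ln L)\cdot\lambda^{\ell-1}h(L)\sum_{j=0}^d\frac{d^j}{j!}.\]
Put $L':=\lambda s$, so that $\lambda/8\le L'/L\le\lambda/4$ and $2L\le L'\le L^{1+1/d}$. By \eqref{eq:half},
\[h(L')\le2^{O(d)}\ln L\cdot\lambda^{\ell-1}h(L)\le(\lambda/8)^{\ell-3/4}h(L).\]
The last step needs $\lambda^{1/4}\ge2^{O(d)}\ln L$. This holds for large $C_1$, because $\lambda\ge L^{1/(1000d)}/2$ and $\ln L\ge C_1d^2$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:gain}]
Write $\beta=\beta_j$ and $b:=4^d\lambda^{\ell-1-j}\beta$. Take disjoint blocks $U_1,\dots,U_j$ of $\lambda$ plain variables outside $Y$, with union $U$. Take a set $W$ of $w-(\lambda-1)j$ further plain variables, and put $\Omega=Y\cup U\cup W$. A \emph{transversal} is a set $S$ consisting of one variable from each block. There are $\lambda^j$ transversals, and \eqref{eq:create} and \eqref{eq:stable} hold for all of them with the same $X=F_\Omega$.

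Let $Z$ be the list of values of $F$ at the subsets of $Y\cup U$ that are disjoint from at least one block. For every transversal $S$, the list $Z_S^0$ is part of $Z$, and $Z$ is part of $Z_S$. Choose a uniform subset $\xi\subseteq U$ independently of $F$, and put $V^\xi:=(F(z\cup\xi))_{z\subseteq Y}$. We first show that
\begin{equation}\label{eq:merged}
H(V^\xi\mid Z,\xi)\le\beta .
\end{equation}
Merge each block $U_a$ of $F_{Y\cup U}$ using the subset $\xi\cap U_a$. The resulting function has at most $L$ variables, and its law is invariant under permutations of its $s+j$ merged variables. It determines $V^\xi$. Its values at the points where some new variable is $0$ are determined by $(Z,\xi)$. So \eqref{eq:merged} follows from \eqref{eq:shearer}.

We will show that the transversals contribute to \eqref{eq:merged} on events that overlap little. For $\theta\ge1/2$ define
\[\pi=\pi(\theta):=\Pr[\iota(V_S\mid Z_S^0)\ge\theta],\qquad\gamma:=20\lambda^{-d}\beta/\theta .\]
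The number $\pi$ does not depend on $S$. Let $\mathcal E_S$ be the event that $\iota(V_S\mid Z_S^0)\ge\theta$ and $\iota(V_S\mid Z_S)\ge\theta/2$. By \eqref{eq:stable} and Fact~\ref{fac:info}(ii), $\Pr[\mathcal E_S]\ge\pi-\gamma$.

\paragraph{Sparsity.} Call transversals $S,S'$ \emph{far} if $|S\setminus S'|\ge\ell$. We show that in this case
\begin{equation}\label{eq:far}
\Pr[\mathcal E_S\cap\mathcal E_{S'}]\le\lambda^{-d}\pi/4.
\end{equation}
We may assume $\pi>0$. Choose an $\ell$-set $T\subseteq S\setminus S'$, and condition on the event $\mathcal A$ that $\iota(V_{S'}\mid Z_{S'}^0)\ge\theta$. This event depends only on $F_{Y\cup S'}$. So the conditional law of $X$ is invariant under permutations of $W\cup T$. Its entropy is at most $h(L)\le L^{1.4\ell}\le|W\cup T|^{1.8\ell}$.

By \eqref{eq:param}, Lemma~\ref{lem:resample} applies to this law, with $W\cup T$ in place of $W$ and with $\delta=\lambda^{-d}/20$. It gives $\dis(X_{Y\cup U}\mid X_{\neg T})\le\delta$. Now $V_S$ is part of $X_{Y\cup U}$, and $X_{\neg T}$ is part of $Z_S$. Hence $\dis(V_S\mid Z_S)\le\delta$ under the conditional law. Since $\mathcal A$ is determined by $Z_S$, conditioning on it does not change $\iota(V_S\mid Z_S)$. So \eqref{eq:dis} gives $\Pr[\mathcal E_S\mid\mathcal A]\le5\delta$. As $\mathcal E_{S'}\subseteq\mathcal A$ and $\Pr[\mathcal A]=\pi$, this proves \eqref{eq:far}.

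Let $\mathcal I_S$ be the event that $\mathcal E_S$ occurs and that $\mathcal E_{S'}$ occurs for no $S'$ far from $S$. Then
\begin{equation}\label{eq:isolated}
\Pr[\mathcal I_S]\ge\tfrac34\pi-\gamma.
\end{equation}
At most $D:=2^d\lambda^{\ell-1}$ transversals are not far from a given one. So at most $D$ of the events $\mathcal I_S$ occur together. We use this to bound $\pi(\theta)$ in two ways.

\paragraph{Case I ($\theta=1/2$).} Apply Fact~\ref{fac:info}(ii) to $Z_S^0$ and $Z$, using \eqref{eq:stable} and $H(V_S\mid Z)\ge H(V_S\mid Z_S)$. Outside an event of probability $\gamma$, the event $\mathcal I_S$ implies
\[\iota(F_{Y\cup U}\mid Z)\ge\iota(V_S\mid Z)\ge\tfrac14 .\]
Summing \eqref{eq:isolated} over $S$ and using \eqref{eq:dis}, we get
\[\lambda^j\big(\tfrac34\pi-2\gamma\big)\le5D\cdot\dis(F_{Y\cup U}\mid Z).\]
By Fact~\ref{fac:sz}, two distinct values of $F_{Y\cup U}$ give distinct values of $V^\xi$ for at least a $2^{-d}$ fraction of the sets $\xi$. Thus $\dis(F_{Y\cup U}\mid Z)\le2^d\dis(V^\xi\mid Z,\xi)\le2^d\beta$ by \eqref{eq:merged}. We conclude that
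\begin{equation}\label{eq:light}
\pi(1/2)=O(b).
\end{equation}

\paragraph{Case II (general $\theta$).} Fix a transversal $S$ and a value $\xi\supseteq S$. Negating the variables in $\xi\setminus S$ preserves the law of $X$. It turns the information in $(V_S,Z_S)$ into that in $(V^\xi,Z_S)$. So \eqref{eq:create} gives $H(X\mid V^\xi,Z_S)\le\lambda^{-d}\beta$. On $\mathcal I_S$ we have
\[\iota(V^\xi\mid Z_S)+\iota(X\mid V^\xi,Z_S)=\iota(X\mid Z_S)\ge\iota(V_S\mid Z_S)\ge\theta/2 .\]
By Markov's inequality, the second term on the left exceeds $\theta/4$ with probability at most $\gamma$. By Fact~\ref{fac:info}(i), $\iota(V^\xi\mid Z)\ge\iota(V^\xi\mid Z_S)-\theta/8$ except with probability $e^{-\theta/8}$. Outside these two exceptional events, $\mathcal I_S$ implies $\iota(V^\xi\mid Z)\ge\theta/8$.

A random $\xi$ contains $S$ with probability $2^{-j}$. Summing \eqref{eq:isolated} over $S$ and using \eqref{eq:merged}, we get
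\[\lambda^j2^{-j}\big(\tfrac34\pi-2\gamma-e^{-\theta/8}\big)\le D\cdot\Pr\big[\iota(V^\xi\mid Z,\xi)\ge\theta/8\big]\le8D\beta/\theta .\]
Hence
\begin{equation}\label{eq:heavy}
\pi(\theta)=O\big(b/\theta+e^{-\theta/8}\big).
\end{equation}

\paragraph{Integration.} Put $\theta_0:=16d\ln L$. By Fact~\ref{fac:info}(iii),
\[a_j(y)\le3\theta_0\,\pi(1/2)+3\int_{\theta_0}^\infty\pi(\theta)\,\mathrm d\theta .\]
Use \eqref{eq:light} for the first term. In the integral, use \eqref{eq:heavy} up to $\theta_0+h(L)$, and Fact~\ref{fac:info}(iv) beyond that point. Since $\ln(\theta_0+h(L))=O(d\ln L)$ and $e^{-\theta_0/8}=L^{-2d}\le b$, the total is $O(b\,d\ln L)$.
\end{proof}

\section{Conclusion}\label{sec:con}

Below the threshold $k(p-1)$, a Boolean function of low degree over $\Z_{p^k}$ has singly exponentially many relevant variables, as it does over the reals. The arithmetic of the ring enters the proof only through Fact~\ref{fac:adm} and the symmetric case.

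Our exponent $C$ is large, and we have not optimized it. It remains open whether $\exp(Cd^C)$ can be replaced by $2^{O(d)}$, which would make Corollary~\ref{cor:all} tight up to a constant factor. We also do not settle whether $\deg(f)$ is polynomial in $\deg_m(f)$ when $m$ has two distinct prime factors~\cite{LS,SSWWXZ}. Our argument loses a factor $2^d$ at each use of Fact~\ref{fac:sz}, so it gives no polynomial bound. For the same reason, it does not decide whether $\deg(f)$ is polynomial in $\deg_p(f)$ when $\deg_p(f)<p-1$.

\begin{thebibliography}{99}
\bibitem{Ald} D.~Aldous. Representations for partially exchangeable arrays of random variables. \emph{J. Multivariate Anal.} 11 (1981), 581--598.
\bibitem{AB} N.~Alon and R.~Beigel. Lower bounds for approximations by low degree polynomials over $\Z_m$. In \emph{CCC}, 2001.
\bibitem{AF} N.~Alon and Z.~F\"uredi. Covering the cube by affine hyperplanes. \emph{European J. Combin.} 14 (1993), 79--83.
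\bibitem{BBR} D.~A.~M. Barrington, R.~Beigel and S.~Rudich. Representing Boolean functions as polynomials modulo composite numbers. \emph{Comput. Complexity} 4 (1994), 367--382.
\bibitem{CGFS} F.~Chung, R.~Graham, P.~Frankl and J.~Shearer. Some intersection theorems for ordered sets and graphs. \emph{J. Combin. Theory Ser. A} 43 (1986), 23--37.
\bibitem{GLS} P.~Gopalan, S.~Lovett and A.~Shpilka. On the complexity of Boolean functions in different characteristics. In \emph{CCC}, 2009. ECCC TR09-048.
\bibitem{Kar} T.~Karam. Ranges of polynomials control degree ranks of Green and Tao over finite prime fields. arXiv:2305.11088, 2023.
\bibitem{LS} Q.~Li and X.~Sun. On the modulo degree complexity of Boolean functions. In \emph{COCOON}, 2017.
\bibitem{Mon} A.~Montanari. Estimating random variables from random sparse observations. \emph{European Trans. Telecommun.} 19 (2008), 385--403.
\bibitem{MW} G.~Moshkovitz and D.~Woodruff. A weak regularity lemma for polynomials. arXiv:2509.21536, 2025.
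\bibitem{NS} N.~Nisan and M.~Szegedy. On the degree of Boolean functions as real polynomials. \emph{Comput. Complexity} 4 (1994), 301--313.
\bibitem{RT} P.~Raghavendra and N.~Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. In \emph{SODA}, 2012.
\bibitem{Raz} A.~Razborov. Lower bounds on the size of bounded depth circuits over a complete basis with logical addition. \emph{Math. Notes} 41 (1987), 333--338.
\bibitem{Smo} R.~Smolensky. Algebraic methods in the theory of lower bounds for Boolean circuit complexity. In \emph{STOC}, 1987.
\bibitem{SSWWXZ} X.~Sun, Y.~Sun, J.~Wang, K.~Wu, Z.~Xia and Y.~Zheng. On the degree of Boolean functions as polynomials over $\Z_m$. In \emph{ICALP}, 2020.
\bibitem{Tao} T.~Tao. Szemer\'edi's regularity lemma revisited. \emph{Contrib. Discrete Math.} 1 (2006), 8--28.
\bibitem{Wil} R.~M. Wilson. A lemma on polynomials modulo $p^m$ and applications to coding theory. \emph{Discrete Math.} 306 (2006), 3154--3165.
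\end{thebibliography}

\end{document}
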